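\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}

\title{Exact Staging and a Global Test for the Minimal State\\ in Sequential Dynamic Programming}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A period with several decisions can be solved in stages, each handing a state to the next. Lujan (2026) gives a sufficient condition for this to be exact, computes the smallest state for special classes of primitives, and asks for a global test that follows the binding constraints. I give such a test. It covers every model written with finitely many polynomials, powers, exponentials, logarithms and inequalities. The least dimension of a state that decomposes the problem on feasible plans is the generic rank of the gradients of the transition, the utility differences and the constraints that can bind. Under such constraints the test also covers $C^k$ utilities and transitions when $2k$ exceeds the number of dimensions the state discards, and this threshold is sharp. Assuming only continuity, I give a necessary and sufficient condition for exact staging and construct the minimal decomposition on feasible plans. One generic continuation value already requires the whole minimal state wherever later choices can move the outcome. The dimensions determine the best order of decisions and bound the cost of a backward pass.
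\end{abstract}

\noindent\textit{Keywords:} dynamic programming, sequential decomposition, minimal state, binding constraints, separability, o-minimality.

\section{Introduction}

A household that has set its hours and turns to consumption can usually forget everything but its cash-on-hand. Suppose now that its earnings qualify it for one of several subsidized savings accounts, each with its own return. All of these returns appear in the formula for next period's wealth, so an analysis of that formula has the consumption stage carry them all. But the household can use only one account, and the limit on its deposit matters only if it is rich enough to reach it. What the stage must carry depends on which constraints can bind.

Lujan (2026) develops the theory of such within-period staging. That paper proves that staging is exact when the transition, the utility and the constraints pass through a common chain of states, and it identifies the smallest state with the profile of outcomes a history makes possible. It computes this state when the primitives are affine, have finite rank, or have marginals that identify a statistic supplied by the modeler. For other primitives it offers a differential criterion valid near points of constant rank. All of these computations range over infeasible later choices as well as feasible ones. The paper ends by posing the problem of a global test that allows the decomposition to change with the binding constraints.

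My main result, Theorem~\ref{thm:test}, solves this problem for \emph{tame} models, a class that contains the usual functional forms together with kinks, discrete choices and eligibility thresholds. At a history, collect the gradients of the transition, of the utility differences between feasible later choices, and of the constraints that bind at some feasible later choice. The generic rank of this collection is the dimension of the minimal state, and no piecewise continuous state has lower dimension. When feasible sets vary continuously, the histories where the rank drops, such as zero wealth or zero hours, need not be examined. The same gradients decide whether a proposed state with connected level sets is then sufficient everywhere. The minimal state itself consists of a label from a finite set and no more real variables than the rank.

One would like the test to hold for all differentiable primitives. It does not, and Theorem~\ref{thm:smooth} finds the boundary. With tame constraints, histories of dimension $n$ and rank $r\ge1$, the test is valid for all $C^k$ utilities and transitions if and only if $2k>n-r$.

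Three further results need only continuity. Theorem~\ref{thm:exact} turns Lujan's Equivalence Theorem into a necessary and sufficient condition. Theorem~\ref{thm:minimal} builds the smallest decomposition on feasible plans for every model and every order. Theorem~\ref{thm:one} strengthens necessity. Lujan's argument tests a state against a family of artificial penalties and a family of continuation values. I show that the model's own utility and a single generic continuation value force the whole state, wherever later choices can move the outcome. Finally, for tame models, Lujan's search over orders needs neither of its side conditions, and the largest stage dimension bounds the exponent of a backward pass. This bound covers the six-choice household that Lujan's complexity theorem leaves out.

Identifying histories with the same future goes back to Nerode (1958) and, for dynamic programming, to Karp and Held (1967). My normalization of utility by its best feasible value is the weight pushing of Mohri (2000). Rank conditions for aggregation are those of Leontief (1947) and Goldman and Uzawa (1964), and Abelson (1980) uses them to bound information transfer. Realization theory finds least state dimensions for regular nonlinear systems (Sussmann, 1976), polynomial systems (Sontag, 1979) and, locally, Nash systems (N\v{e}mcov\'a and Petreczky, 2013). The present test differs in that the admissible inputs depend on the history and the primitives may have kinks. That one generic observable can reveal a state is the theme of Aeyels (1981) and Takens (1981), and my counting argument for polynomials follows Sontag (2002).

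Blume and Zame (1994) and Richter and Wong (2000) use semialgebraic and tame geometry in economics. Tame families of sets are known to be generically continuous (see Hieronymi and Walsberg, 2019) and to have tame Hausdorff limits (Lion and Speissegger, 2004). I derive the versions I need, in part from the parametrization theorem of Binyamini and Novikov (2021). The smoothness threshold rests on work on singular maps by Federer (1969), Kaufman (1979) and Bates (1992). What I add there is the reduction of the constrained staging problem to such maps.

Section~\ref{sec:exact} characterizes exact staging. Section~\ref{sec:minimal} constructs the minimal state and proves it necessary. Section~\ref{sec:test} gives the global test, Section~\ref{sec:example} applies it to the household above, and Section~\ref{sec:conclusion} states what remains open. The proofs are in the Appendix.

\section{When Staging Is Exact}\label{sec:exact}

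\subsection{The Within-Period Problem}

The state $X$ lies in a compact subset $\cX$ of a Euclidean space. A plan $A$ consists of finitely many scalar controls, each either continuous, with a compact interval as its range, or discrete, with a finite range. The controls are split into ordered blocks, $A=(a_1,\dots,a_J)$. The feasible plans at $X$ form the set $\Gamma(X)$.

\begin{assumption}[Regularity]\label{ass}
Each $\Gamma(X)$ is nonempty, and $Z=\{(X,A):A\in\Gamma(X)\}$ is compact. The utility $U:Z\to\R$ and the transition $F:Z\to\cY$ are continuous, where $\cY$ is a compact subset of a Euclidean space.
\end{assumption}

This assumption is in force throughout and is implied by Lujan's. I call the post-decision state $F(X,A)$ the \emph{outcome}. Given a continuation value $W$ in the Banach space $C(\cY)$ of continuous functions, the \emph{joint problem} maximizes
\[
Q_W=U+W\circ F
\]
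over $\Gamma(X)$. Cut $j$ separates the \emph{history} $e=(X,a_1,\dots,a_{j-1})$ from its \emph{completion} $l=(a_j,\dots,a_J)$. Write $C_j(e)=\{l:(e,l)\in Z\}$, and let $E_j$ be the compact set of histories with $C_j(e)\ne\varnothing$. Thus $E_1=\cX$ and $E_{J+1}=Z$.

Some results ask for more structure. Fix an o-minimal expansion of the real field, and call a set or map \emph{tame} if it is definable there. The model is tame if $Z$, $U$ and $F$ are. In the structure of van den Dries, Macintyre and Marker (1994), anything built in finitely many steps from polynomials, quotients, real powers, $\exp$, $\log$, $\max$, $\min$ and inequalities is tame.

\begin{definition}[Staging]
A \emph{staging} starts from $y_0=X$. Stage $j$ admits the choices $a_j$ in a nonempty set $\gamma_j(y_{j-1})$, pays $u_j(y_{j-1},a_j)$, and passes on the state $y_j=f_j(y_{j-1},a_j)$, with $y_J\in\cY$. It is a \emph{decomposition on feasible plans} if the admitted plans are exactly the feasible ones and each has $y_J=F$ and $\sum_j u_j=U$. It is \emph{continuous} if the states lie in metric spaces, $f_j$ and $u_j$ are continuous on the admitted pairs, and $\gamma_j$ is continuous and compact-valued on the states reached.
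\end{definition}

A continuous decomposition on feasible plans is Lujan's notion, except that I leave the stage maps undefined at pairs the solver never evaluates. The solver runs the recursion
\[
v_j(y)=\sup_{a\in\gamma_j(y)}\bigl\{u_j(y,a)+v_{j+1}(f_j(y,a))\bigr\},\qquad v_{J+1}=W.
\]

\subsection{A Converse to the Equivalence Theorem}

Let $T(X)$ be the set of triples $(A,F(X,A),U(X,A))$ with $A$ feasible. Let $T'(X)$ be the set of triples $(A,y_J,\sum_ju_j)$ with $A$ admitted. I consider only stagings for which each $T'(X)$ is compact, as it is for continuous stagings and for decompositions on feasible plans. A triple is \emph{efficient} in either set if no triple of that set has the same outcome and higher utility.

Call a staging \emph{exact} if, for every $X$ and every $W\in C(\cY)$, the value $v_1(X)$ is the joint maximum and the plans that solve each stage problem along their own states are precisely the joint maximizers.

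\begin{theorem}[Characterization of Exact Staging]\label{thm:exact}
A staging is exact if and only if $T(X)$ and $T'(X)$ have the same efficient triples for every $X$.
\end{theorem}

Lujan's Equivalence Theorem is the case $T=T'$. An exact staging can depart from a decomposition on feasible plans only in plans that no continuation value makes optimal. In particular, if distinct feasible plans from a state leave distinct outcomes, every exact staging that admits only feasible plans is such a decomposition. In general the extra freedom destroys the existence of a smallest state.

\begin{example}[No Smallest Exact State]\label{ex:none}
Let $\cX=\{1,2,3\}$ and $J=2$, and let the outcome be the last choice $l\in\{0,1\}$. At $X=2$ and $X=3$ there is one first choice and both values of $l$ are feasible. Utility is $0$ at $X=2$ and $-l$ at $X=3$. At $X=1$ one first choice forces $l=0$ with utility $0$, and the other forces $l=1$ with utility $1$. The history that forces $l=0$ can be given the intermediate state used at $X=2$, or the one used at $X=3$, because the extra plan so admitted is not efficient. But no exact staging uses one intermediate state at both $X=2$ and $X=3$. Hence no exact staging is coarser than all the others.
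\end{example}

The rest of the paper therefore concerns decompositions on feasible plans, for which a smallest state always exists.

\section{The Minimal State on Feasible Plans}\label{sec:minimal}

\subsection{Construction}

Set $\kappa_1=0$, and for $j\ge2$ let $\kappa_j(e)=\max_{l\in C_j(e)}U(e,l)$. The \emph{feasible profile} of a history is the compact set
\[
P_j(e)=\bigl\{\bigl(l,\ F(e,l),\ U(e,l)-\kappa_j(e)\bigr):l\in C_j(e)\bigr\}.
\]
Profiles carry the Hausdorff metric $d_H$. I identify $P_{J+1}(e)$ with $F(e)$. Write $e\approx e'$ if $P_j(e)=P_j(e')$. For $j\geq2$ this says that the two histories have the same feasible completions and, on those completions, the same outcomes and a constant utility gap. This is the relation Lujan denotes by $\approx_j^{\mathcal C}$. A statistic $g$ on $E_j$ is \emph{sufficient} if $g(e)=g(e')$ implies $e\approx e'$.

\begin{theorem}[The Minimal Decomposition]\label{thm:minimal}
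Fix any ordered partition of the controls.
\begin{enumerate}
\item The states $y_{j-1}=P_j(e)$, $j\geq 2$, with the stage utilities $u_j=\kappa_{j+1}-\kappa_j$, form a decomposition on feasible plans. It is exact, and all its stage maxima are attained.
\item The state at cut $j\ge2$ of any decomposition on feasible plans is sufficient, and so determines $P_j$.
\item A continuous decomposition on feasible plans exists if and only if every $C_j$ is lower hemicontinuous on $E_j$. In that case the decomposition of part 1 is continuous.
\end{enumerate}
\end{theorem}

Part 2 is Lujan's. The assembly theorem of that paper attains a finer state, which depends on how the constraints are written, and it assumes lower hemicontinuity. Part 1 attains the bound of part 2 with no hypothesis. I call $P_j(e)$ the \emph{minimal state}.

\subsection{Necessity: One Continuation Value Forces the Whole State}

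A solver built for one known $W$ has to decompose only the single objective $Q_W$, and it may use its knowledge of $W$ to choose its states. Write $e\approx^We'$ if $C_j(e)=C_j(e')$ and $Q_W(e,\cdot)-Q_W(e',\cdot)$ is constant on that set. Apply Theorem~\ref{thm:minimal} with utility $Q_W$ and a constant outcome. It shows that the $\approx^W$-classes are the smallest state such a solver can carry. Clearly $\approx$ implies $\approx^W$, and the question is whether anything is saved.

Call a history $e$ \emph{responsive} if each feasible completion lies on a Lipschitz path in $C_j(e)$ along which $F(e,\cdot)$ is not constant. This holds, for instance, if $C_j(e)$ is a finite union of convex sets on each of which saving can be varied. Call $W$ \emph{revealing} if, at every cut $j\geq2$ of every order, $e\approx^We'$ implies $e\approx e'$ whenever $e$ is responsive.

\begin{theorem}[Necessity from One Continuation Value]\label{thm:one}
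\leavevmode
\begin{enumerate}
\item The revealing functions contain a dense $G_\delta$ subset of $C(\cY)$.
\item Let $\Gamma$ be continuous, let next period's state be drawn from a Feller transition $G(\cdot\mid y)$ given the outcome $y$, and let $\beta\in(0,1)$. For an end-of-period payoff $\psi\in C(\cY)$, let $V_\psi$ be the value function of the infinite-horizon model with utility $U+\psi\circ F$. For a dense $G_\delta$ set of $\psi$, that model's own continuation value $W_\psi=\psi+\beta\int V_\psi\,dG$ is revealing.
\item If the model and $W_0\in C(\cY)$ are tame, then $W_0+p$ is revealing for every polynomial $p$ of degree at most $4\dim Z+3$ outside a nowhere dense set of measure zero.
\end{enumerate}
\end{theorem}

Adding $\psi\circ F$ to utility leaves $\approx$ unchanged. Part 2 therefore says that, in a generic model, knowing the true value function does not shrink the state of any responsive history. Part 3 shows that the result does not depend on irregular continuation values.

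Some responsiveness is necessary. If the only remaining decision is an unconstrained binary choice, then for any fixed $W$ the difference between its two payoffs is a sufficient scalar. It also matters that the solver reproduces the objective. A solver that need only report the optimal plan for one known $W$ can carry the answer as its state.

\section{Discovering the State Globally}\label{sec:test}

Fix a cut $2\le j\le J$ and drop the subscript. The \emph{dimension} of a statistic with values in a separable metric space is the covering dimension of its image. A statistic is \emph{piecewise continuous} if $E$ is a countable union of closed sets on each of which it is continuous. All tame maps are piecewise continuous. Some such restriction is needed, since interleaving digits packs any history into one number.

\subsection{Regimes, Faces and Rank}

A \emph{regime} $\sigma$ is a nonempty tame subset of $E$ that is the graph of a $C^2$ map over an open set in some of the history's coordinates. A single point counts as a regime. The typical regime is an open set of histories with the discrete variables held fixed. Derivatives in $e$ are taken in the free coordinates.

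Let $Z^0=\{(e,l)\in Z:e\in\sigma\}$. Call a point of $Z^i$ \emph{regular} if near it $Z^i$ is a $C^1$ submanifold on which $U$ and $F$ are $C^1$. The regular points of $Z^i$ form a \emph{face}, and the other points form $Z^{i+1}$. In the models of this section the dimension falls at each step, so every point of $Z^0$ lies on exactly one face. Near that point the face is cut out by $C^1$ equations $\zeta=0$ with independent gradients, and $U$ and $F$ extend from it to $C^1$ functions.

Where the primitives are $C^1$ and the binding constraints have independent gradients, the functions $\zeta$ are just the binding constraints. A kink in a tax schedule enters as one more equation.

\begin{definition}[Test Space]
For $e\in\sigma$, let
\[
R_\sigma(e)=\operatorname{span}\bigl\{\nabla_e\zeta(e,l),\ \ \nabla_eF^{(i)}(e,l),\ \ \nabla_eU(e,l)-\nabla_eU(e,l')\ :\ l,l'\in C(e)\bigr\},
\]
where $\zeta$ runs over the equations of the face through $(e,l)$ and $i$ over the components of $F$. In a tame model, the \emph{generic rank} $r_\sigma$ is the largest value that $\dim R_\sigma$ takes throughout some nonempty open subset of $\sigma$.
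\end{definition}

A direction $v$ is orthogonal to $R_\sigma(e)$ exactly when three conditions hold at every feasible completion $l$. The vector $(v,0)$ is tangent to the face through $(e,l)$, the derivative of $F$ along it is zero, and the derivative of $U$ along it does not depend on $l$. So the test does not depend on the equations, extensions or coordinates chosen.

Finitely many regimes $\sigma_i$ \emph{cover the cut} if $E$ is a union of tame sets $E^i$ such that $\sigma_i$ is a dense subset of $E^i$ and the restriction of $C$ to $E^i$ is lower hemicontinuous. If $C$ is lower hemicontinuous on $E$, any regimes with dense union cover the cut: take their closures as the $E^i$.

\subsection{The Global Test}

\begin{theorem}[Global Test for the Minimal State]\label{thm:test}
Let the model be tame. Regimes that cover the cut exist. For any such regimes, let $d=\max_ir_{\sigma_i}$.
\begin{enumerate}
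\item \emph{Dimension.} The minimal state is piecewise continuous and has dimension $d$. Every piecewise continuous sufficient statistic has dimension at least $d$.
\item \emph{Coordinates.} The minimal state can be recorded as a label from a finite set together with at most $d$ coordinates of a representative history. Recorded in this way at every cut, the minimal decomposition has tame stage sets, transitions and utilities.
\item \emph{Verification.} For a tame map $g:E\to\R^q$, the following are equivalent.
\begin{enumerate}
\item Each level set of $g$ meets only finitely many $\approx$-classes.
\item $E$ has a finite partition into regimes $\sigma$ on each of which $g$ is $C^2$ of constant rank and the gradients of $g$ span a space containing $R_\sigma(e)$ at every $e\in\sigma$.
\end{enumerate}
If $C$ is lower hemicontinuous and the level sets of $g$ are connected, both hold exactly when $g$ is sufficient.
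\end{enumerate}
\end{theorem}

The theorem needs no concavity, no constraint qualification and no constant-rank hypothesis. The label in part 2 lets the variables a stage carries change across histories. By Theorem~\ref{thm:minimal}, $d$ is the least dimension of the state at this cut over all piecewise continuous decompositions on feasible plans. Suppose further that the test returns $d$ on an open set of responsive histories in some regime. Then the same lower bound holds for decompositions of the single objective $Q_W$, for any revealing $W$.

\subsection{Smooth Primitives and the Limits of the Test}

Utility and transition need not be tame if they are smooth enough. When they are $C^1$ on a neighborhood of $Z$, the faces depend on $Z$ alone.

\begin{theorem}[Sharp Smoothness Threshold]\label{thm:smooth}
Let $k\ge1$ be an integer.
\begin{enumerate}
\item Let $Z$ be tame and $n=\dim E$. There is a finite partition of $E$ into regimes, depending only on $Z$ and $k$, with the following property. Let $U$ and $F$ be $C^k$ on a neighborhood of $Z$, and let $r$ be the largest value of $\dim R_\sigma(e)$ over these regimes and their histories. If $2k>n-r$, then part 1 of Theorem~\ref{thm:test} holds with $d=r$.
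\item Whenever $r\ge1$ and $2k\le n-r$, there is a model with $C^k$ primitives, $Z$ a cube and $\dim E=n$, in which the test returns $r$ and the minimal state has dimension $r+1$.
\end{enumerate}
\end{theorem}

At low smoothness even the least dimension of a continuous sufficient statistic can exceed the rank. Goldstein, Haj{\l}asz and Pankka (2020) construct a $C^1$ map $S^5\to S^4$ of rank at most three that is not homotopic to a constant. Take it as the transition, with $E=S^5$, $U=0$ and a single completion. The test returns at most three. But a continuous sufficient statistic of dimension at most three would factor this map through a compact metric space of that dimension, and every map from such a space to $S^4$ is homotopic to a constant.

Tameness of the constraints cannot be replaced by smoothness at all. Let the history be $e\in[0,1]$ and require $l=p(e)$, where $p$ is a Peano curve onto the square. The graph of $p$ is closed, so it is the zero set of a $C^\infty$ function. With $U$ and $F$ constant, the minimal state has dimension two, which exceeds that of the history.

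\subsection{The Order and the Cost}

For a nonempty proper subset $I$ of the scalar controls, let $d(I)$ be the dimension at the cut that places $I$ early, and let $d(\varnothing)=\dim\cX$. Let $\delta_i$ be one if control $i$ is continuous and zero otherwise. As in Lujan (2026), a stage's dimension is that of its entering state plus its number of continuous controls.

\begin{corollary}[The Best Order]\label{cor:order}
In a tame model, $d(I\cup\{i\})\le d(I)+\delta_i$ whenever $I\cup\{i\}$ is proper. Consequently Lujan's recursion
\[
D(\varnothing)=0,\qquad D(I)=\min_{i\in I}\max\bigl\{D(I\setminus\{i\}),\ d(I\setminus\{i\})+\delta_i\bigr\},
\]
evaluated at the set of all controls, gives the least possible largest stage dimension over all ordered partitions and all piecewise continuous decompositions on feasible plans.
\end{corollary}

For a fixed partition, let $d_1=\dim\cX$, let $d_j$ be the dimension at cut $j$, and let $n_j$ count the continuous controls in stage $j$. Put $\overline d=\max_j(d_j+n_j)$.

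\begin{theorem}[Cost of a Backward Pass]\label{thm:cost}
Let the model be tame. There is a constant $c$ such that for each $\eta\in(0,1)$ there is a layered graph with at most $c\,\eta^{-\overline d}$ weighted edges and the following property. For every $L$ and every $L$-Lipschitz $W$, backward induction on the graph returns the joint maximum at every $X$ to within $(1+L)\eta$. Moreover, for $2\le j\le J$, the least number of $d_H$-balls of radius $\eta$ that cover the minimal states at cut $j$ lies between two positive constant multiples of $\eta^{-d_j}$.
\end{theorem}

The primitives need not be Lipschitz, and the stage sets need not be boxes or vary continuously. The graph is built once and serves every $W$. The theorem counts the work of each pass, and I do not bound the work of building the graph. Lujan's six-choice household is tame, and the decomposition given there has three-dimensional states, so $\overline d\le4$. A pass therefore costs $O(\eta^{-4})$, against $\eta^{-8}$ for a joint grid. Lujan notes that the complexity theorem of that paper does not cover this reduction.

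\section{A Household with Means-Tested Accounts}\label{sec:example}

The household enters with wealth $b\in[0,2]$, a wage $\theta\in[1,2]$ and gross returns $\rho_1,\dots,\rho_K\in[2,3]$ on $K\geq1$ accounts. It chooses hours $a_1\in[0,K/2]$, earns $w=\theta a_1$ and has cash-on-hand $m=b+w$. It then chooses consumption $c\ge\underline c$, where $0<\underline c<1/2$, and deposits $x_k\in[0,1]$ subject to
\[
c+\sum_kx_k\le m,\qquad x_k\le\tau_k(w):=\max\bigl\{0,\min\{w-k+1,\ k-w\}\bigr\}.
\]
Account $k$ thus phases in and out over the earnings bracket $(k-1,k)$. Utility is $\log c-a_1^2$, and next period's wealth is $F=m-c+\sum_k(\rho_k-1)x_k$.

Consider the cut after hours. Over all completions, feasible or not, the transition determines $m$ and every $\rho_k$, and the constraint functions determine the caps. Lujan's discovery therefore returns a state of dimension $K+2$.

\emph{The test.} The feasible completions form a polytope with a fixed matrix and a continuous right-hand side, so they vary continuously. It suffices to examine the interior histories with $k-1<w<k$, $w\ne k-\frac12$, $m>\underline c$ and $m-\underline c\ne\tau_k(w)$, which are dense as $k$ ranges over the brackets. There the equations $x_i=0$ for $i\ne k$, the bound $x_k\ge0$ and the consumption floor have zero gradient in the history. So do utility differences. The budget contributes $\nabla m$, and the transition contributes $\nabla m+x_k\nabla\rho_k$. The cap contributes $\nabla w$ exactly when it can bind. Hence
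\[
R_\sigma(e)=\begin{cases}\operatorname{span}\{\nabla m,\nabla\rho_k,\nabla w\}&\text{if }\tau_k(w)<m-\underline c,\\ \operatorname{span}\{\nabla m,\nabla\rho_k\}&\text{if }\tau_k(w)>m-\underline c.\end{cases}
\]
By Theorem~\ref{thm:test}, $d=3$ for every $K$.

The minimal state is $(k,m,\rho_k,t)$, where $t=\min\{\tau_k(w),m-\underline c\}$ is the largest feasible deposit. The label $k$ and the return $\rho_k$ are dropped when $t=0$. The state has three free variables for a household that can reach its cap, two for one that cannot, and one at the edges of the brackets. Every history with $m>\underline c$ is responsive, so three dimensions are needed even for a single revealing continuation value.

\section{Conclusion}\label{sec:conclusion}

For tame models, the minimal state on feasible plans is governed by one rank, computed from the primitives and the constraints that can bind. That rank is global, gives the least dimension of any piecewise continuous decomposition, and bounds the exponent of a backward pass. For smooth utilities and transitions it is valid exactly above the threshold of Theorem~\ref{thm:smooth}.

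One question remains. An exact staging may misstate plans that are never optimal, and Example~\ref{ex:none} shows that no smallest state need exist once this is allowed. Theorem~\ref{thm:exact} describes all such stagings, but I have not determined the least dimension among them.

\appendix
\section{Tools}

I use the following properties of tame sets. The first four are in van den Dries (1998) and van den Dries and Miller (1996).
\begin{enumerate}
\item[(T1)] Sets and maps defined from tame ones by first-order formulas are tame.
\item[(T2)] For each finite $k$, a tame set splits into finitely many $C^k$ cells, compatible with given tame subsets, on which given tame maps are $C^k$. In a bounded cell, each coordinate either is a tame $C^k$ function of the earlier ones or ranges strictly between two such functions. The projections of the cells to the initial coordinates form a partition into cells. A cell is connected and $\sigma$-compact, and it is a $C^k$ graph over an open set in some of its coordinates.
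\item[(T3)] The covering dimension of a tame set is the largest dimension of its cells. Tame maps do not raise it. A tame set whose fibers over a base $B$ have dimension at most $q$ has dimension at most $\dim B+q$. For nonempty tame $B$, $\dim(\overline B\setminus B)<\dim B$.
\item[(T4)] A tame family of nonempty sets has a tame selection, which can be chosen to agree on equal sets.
\item[(T5)] (Binyamini and Novikov, 2021.) A tame subset of $(0,1)^N$ is the union of the images of finitely many tame $C^1$ maps $\phi$ with first derivatives bounded by one. Each is defined on a product of $N$ factors equal to $(0,1)$ or to a point. Its $i$th component depends only on the first $i$ variables and is strictly increasing in the $i$th.
\end{enumerate}
The maps in (T5) are injective and Lipschitz. So a bounded tame set of dimension $q$ meets $O(\delta^{-q})$ cubes of a grid of side $\delta\le1$.

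From Hurewicz and Wallman (1941) I use four facts about separable metric spaces. Dimension is monotone, and a $q$-disk has dimension $q$. A countable union of closed sets of dimension at most $q$ has dimension at most $q$ (the sum theorem). A union of $q$ zero-dimensional sets has dimension at most $q-1$.

I also use Theorem 3.4.3 of Federer (1969). If $\varphi$ is a $C^k$ map from an open subset of $\R^n$ to a Euclidean space and $0\le\nu<n$, then the image of the set where $\operatorname{rank}D\varphi\le\nu$ has zero Hausdorff measure in dimension $\nu+(n-\nu)/k$.

In a tame model, (T4) gives a tame map $s:E\to E$ with $s(e)\approx e$ and with $s(e)=s(e')$ exactly when $e\approx e'$. Faces are tame by (T1). In a $C^1$ cell decomposition of $Z^i$ on whose cells $U$ and $F$ are $C^1$, every point outside the frontiers of the cells is regular. So $\dim Z^{i+1}<\dim Z^i$ by (T3). The family $R_\sigma(e)$ is tame as well.

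\emph{Refinement.} Suppose a property, local within a regime, holds on a dense open tame subset of every regime. Then $E$ has a finite partition into connected regimes on which it holds everywhere. To see this, split $E$ into $C^2$ cells and split each cell compatibly with its dense open subset. Keep the cells of full dimension, and repeat on the others, which have lower dimension.

\begin{lemma}[Lipschitz Coordinates]\label{lem:lip}
In a tame model, at each cut $j\le J$ there is a bounded tame map $h:E\to\R^N$, constant on classes, with $d_H(P(e),P(e'))\le\|h(e)-h(e')\|$.
\end{lemma}

\begin{proof}
Apply (T5), after rescaling, to $\{(q,z):q\in s(E),\ z\in P(q)\}$. The maps have the form $(x,w)\mapsto(\phi^\alpha_1(x),\phi^\alpha_2(x,w))$ on products $B_1^\alpha\times B_2^\alpha$, with $\phi_1^\alpha$ injective and $\phi_2^\alpha$ Lipschitz. Let $\Lambda(q)$ be the set of $\alpha$ for which $q$ has a preimage $x^\alpha(q)$ under $\phi_1^\alpha$. Then
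\[
P(q)=\bigcup_{\alpha\in\Lambda(q)}\phi_2^\alpha\bigl(x^\alpha(q),B_2^\alpha\bigr).
\]
If $\Lambda(q)=\Lambda(q')$, it follows that $d_H(P(q),P(q'))\le c\max_\alpha\|x^\alpha(q)-x^\alpha(q')\|$ for a constant $c$. Let $h(q)$ list $(1,x^\alpha(q))$ for $\alpha\in\Lambda(q)$ and $(0,0)$ for the other $\alpha$, multiplied by a constant that exceeds both $c$ and the diameter of the union of all profiles. Extend by $h(e)=h(s(e))$.
\end{proof}

The next lemma is a classical consequence of N\"obeling's description of dimension by rational coordinates.

\begin{lemma}[Coordinates Detect Dimension]\label{lem:nob}
If $K\subseteq\R^{\mathbb N}$ is compact and $\dim K\ge q\ge1$, then some $q$ coordinates map $K$ onto a set with nonempty interior.
\end{lemma}

\begin{proof}
Otherwise every such projection of $K$ is closed and nowhere dense. By Baire's theorem, some translate of $K$ contains no point with $q$ rational coordinates. Consider the set of points with exactly $i$ rational coordinates. Fixing their positions and values splits it into countably many relatively closed sets, each a product of copies of the irrationals. It is therefore zero-dimensional. The translate lies in the union of these sets for $0\le i<q$, so $\dim K\le q-1$.
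\end{proof}

\begin{lemma}[Invisible Flows]\label{lem:flow}
In a tame model, let $v$ be a $C^1$ vector field on an open subset of a regime $\sigma$, with $v(e)\perp R_\sigma(e)$ throughout. Then each integral curve $e(t)$ of $v$ stays in one $\approx$-class.
\end{lemma}

\begin{proof}
The field $(v,0)$ is tangent to every face. Its restriction to a face is continuous, so it has a local integral curve within the face through each point. By uniqueness for the $C^1$ field, this is the ambient integral curve. Hence if $(e(t_0),l)$ lies on a face, so does $(e(t),l)$ for $t$ near $t_0$. The set of $t$ with $l\in C(e(t))$ is therefore open, and it is closed because $Z$ is. So $C(e(t))$ is constant. For $l,l'$ in this set, both $F(e(t),l)$ and $U(e(t),l)-U(e(t),l')$ have zero derivative at every $t$, and so are constant.
\end{proof}

\begin{lemma}[The Test Finds the Classes]\label{lem:generic}
In a tame model, every regime $\sigma$ has a dense open tame subset $\Omega$ on which $s$ is $C^1$ of locally constant rank and $R_\sigma(e)^\perp=\ker Ds(e)$.
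\end{lemma}

\begin{proof}
By (T2), $s$ and $\kappa$ are $C^1$, and $s$ has locally constant rank, on a dense open tame set $\Omega_0$. Near a point of $\Omega_0$ the rank theorem gives $C^1$ coordinates $e=(x,t)$ in which $s$ depends only on $x$ and $\ker Ds$ consists of the $t$-directions. Translations in $t$ preserve $Z^0$, $F$ and $U-\kappa$. Since $\kappa$ is $C^1$, they preserve regularity, and by induction they preserve every $Z^i$ and every face. So for $v\in\ker Ds$ the vector $(v,0)$ is tangent to the faces. Along it $F$ has derivative zero and $U$ has derivative $D\kappa\,v$, whatever $l$ is. Thus $\ker Ds\subseteq R_\sigma^\perp$ on $\Omega_0$.

Suppose the inclusion is strict on an open set. By (T4) and (T2) there is a $C^1$ field $v(e)\in R_\sigma(e)^\perp\setminus\ker Ds(e)$ on a smaller open set. By Lemma~\ref{lem:flow}, $s$ is constant along its integral curves, so $Ds\,v=0$, a contradiction. The tame set where the inclusion is strict thus has empty interior and is nowhere dense. Remove its closure from $\Omega_0$.
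\end{proof}

\section{Proofs of the Main Results}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
Fix $X$. Iterating the recursion gives $v_1(X)=\max_{T'}\{u+W(y)\}$, where $(A,y,u)$ denotes a triple. Along an admitted plan, the slacks $v_j-u_j-v_{j+1}$ are nonnegative and sum to $v_1(X)-u-W(y)$. So the plans that solve every stage problem are the maximizers over $T'$. Maximizers over $T$ or $T'$ are efficient, which proves sufficiency.

Conversely, let the staging be exact. Let $K(y)$ and $K'(y)$ be the highest utilities with outcome $y$ in $T$ and in $T'$, equal to $-\infty$ if there is no such triple. Take $W=-M\|\cdot-y\|$ and let $M\to\infty$. By compactness the two values tend to $K(y)$ and $K'(y)$, so $K=K'$.

Let $(A,y,u)$ be efficient in $T$, and put
\[
\omega(t)=\max\{u'-u:(A',y',u')\in T,\ \|y'-y\|\le t\}.
\]
This function is bounded, nonnegative and nondecreasing, and it tends to zero with $t$ by compactness and efficiency. Hence $\overline\omega(t)=t+t^{-1}\int_t^{2t}\omega$, with $\overline\omega(0)=0$, is continuous and exceeds $\omega$ for $t>0$. For $W=-\overline\omega(\|\cdot-y\|)$, the function $K+W$ attains its maximum $u$ only at $y$. The plan $A$ is then jointly optimal, and hence optimal in the staging. Its staged triple $(A,y',u')$ satisfies $u=u'+W(y')\le K(y')+W(y')$, which forces $y'=y$ and $u'=u$. So $(A,y,u)$ is efficient in $T'$. The argument is symmetric in $T$ and $T'$.
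\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:minimal}]
\emph{Part 1.} Let the stage set be the projection of $P_j(e)$ to $a_j$. It consists of the choices with $(e,a_j)\in E_{j+1}$. For such a choice, take the slice of $P_j(e)$ at $a_j$. The largest utility coordinate on the slice is $\kappa_{j+1}(e,a_j)-\kappa_j(e)=u_j$, and subtracting it from that coordinate leaves $P_{j+1}(e,a_j)$. So the stage set, the stage utility and the next state depend on $e$ only through $P_j(e)$. The admitted plans are the feasible ones, the last state is $F$, and the utilities sum to $\kappa_{J+1}=U$. Exactness follows from Theorem~\ref{thm:exact}. Each stage maximum is attained because $Q_W(e,\cdot)$ attains its maximum on $C_j(e)$.

\emph{Part 2.} Two histories with the same state admit the same completions, which are their feasible ones. Each completion gives both the same last state and the same remaining stage utilities. The utility gap is the difference between the utilities already paid, which is constant.

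\emph{Part 3.} Suppose the $C_j$ are lower hemicontinuous. They have compact graphs, so they are continuous, and so are $\kappa_j$ and $P_j$. The map $(e,a_j)\mapsto(P_j(e),a_j)$ is a continuous map of the compact set $E_{j+1}$ onto the admitted pairs, hence a quotient map. Therefore $f_j$ and $u_j$ are continuous. The stage set is a projection of the profile and is continuous too.

Conversely, take a continuous decomposition, histories $e^i\to e$ in $E_j$, and $(a_j,\dots,a_J)\in C_j(e)$. The states of $e^i$ converge to that of $e$, so there are admitted choices $a_j^i\to a_j$. The next states then converge, and repeating the step gives feasible completions of $e^i$ that converge to the given one.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:one}]
There are finitely many cuts, so fix one. It suffices to establish the following property of $W$.
\begin{quote}
$(*)$ If $e\approx^We'$, $\gamma$ is a Lipschitz path in $C(e)$, and $F(e,\gamma(t_0))\ne F(e',\gamma(t_0))$, then $F(e,\gamma(\cdot))$ is constant near $t_0$.
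\end{quote}
Indeed, apply $(*)$ to $(e,e')$ and to $(e',e)$. The set of $t$ at which the pair of outcomes equals its value at $t_0$ is then open and closed. So along any Lipschitz path the two outcomes either coincide or are both constant. If $e$ is responsive, they coincide on all of $C(e)$. The utility gap then equals the gap in $Q_W$, which is constant, and $e\approx e'$.

\emph{Part 1.} Fix disjoint closed balls $B,B'$ with rational centers and radii, a coordinate $i$, and a rational $\delta>0$. Let $\mathcal K$ be the set of triples $(e,e',\gamma)$ in which $\gamma:[0,1]\to C(e)\cap C(e')$ is $1$-Lipschitz and
\[
F(e,\gamma(\cdot))\in B,\qquad F(e',\gamma(\cdot))\in B',\qquad |F^{(i)}(e,\gamma(1))-F^{(i)}(e,\gamma(0))|\ge\delta.
\]
By Arzel\`a--Ascoli, $\mathcal K$ is compact. So the set $\mathcal N$ of $W$ for which some triple has a constant gap $Q_W(e,\gamma(t))-Q_W(e',\gamma(t))$ is closed.

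To see that $\mathcal N$ has empty interior, I use the oscillation device familiar from the category proof that most continuous functions are nowhere differentiable. Take $W$ and $\varepsilon>0$. By uniform continuity of $Q_W$, there is an $M$ such that, for every triple, the gap varies by at most $\varepsilon$ on each of $M$ equal subintervals of $[0,1]$. On one of these subintervals $F^{(i)}(e,\gamma(\cdot))$ changes by at least $\delta/M$. Choose a continuous $\chi$ with values in $[0,1]$, equal to one on $B$ and zero on $B'$, and put
\[
W'(y)=W(y)+\varepsilon\chi(y)\sin\bigl(2\pi My^{(i)}/\delta\bigr).
\]
On that subinterval the added term changes the gap by $\varepsilon$ at one time and by $-\varepsilon$ at another. So $W'\notin\mathcal N$, while $\|W'-W\|\le\varepsilon$.

The complement of the countably many sets $\mathcal N$ is a dense $G_\delta$. If $(*)$ fails for $W$, a short piece of $\gamma$ near $t_0$, reparametrized by $[0,1]$, places $W$ in one of these sets.

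\emph{Part 2.} Define
\[
(\mathcal SW)(y)=\beta\int\max_{A\in\Gamma(X)}Q_W(X,A)\,G(dX\mid y).
\]
By the maximum theorem and the Feller property, $\mathcal S$ maps $C(\cY)$ into itself, and it is a contraction of modulus $\beta$. The Bellman equation gives $W_\psi=\psi+\mathcal SW_\psi$. Thus $\psi\mapsto W_\psi$ is the inverse of the homeomorphism $W\mapsto W-\mathcal SW$ of $C(\cY)$, and part 1 transfers to $\psi$.

\emph{Part 3.} Let $n=\dim Z$. Consider the tame set of pairs $(e,e')$ that have common completions $l_0,\dots,l_{2n+1}$ whose outcomes $y_i=F(e,l_i)$ differ from one another and from every $y_k'=F(e',l_k)$. This set has dimension at most $2n$. For such a pair, $e\approx^{W_0+p}e'$ prescribes the values of the $2n+1$ linear functionals
\[
p\mapsto p(y_i)-p(y_i')-p(y_0)+p(y_0'),\qquad 1\le i\le2n+1.
\]
They are independent, since for each $i$ a product of $4n+3$ affine functions vanishes at all the other listed points and not at $y_i$. Each pair therefore confines $p$ to codimension at least $2n+1$. By (T3), the polynomials $p$ for which some such pair is $\approx^{W_0+p}$-equivalent form a tame set of positive codimension, which is nowhere dense and null. If $(*)$ fails for $W_0+p$, then near $t_0$ the outcome $F(e,\gamma(t))$ takes infinitely many values in a ball that $F(e',\gamma(t))$ avoids. So $p$ lies in that set.
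\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:test}]
Split $E$ into $C^2$ cells on which the map $h$ of Lemma~\ref{lem:lip} is continuous. Then $P$, and with it $C$, is continuous on each cell. So these cells cover the cut, and $P$ is piecewise continuous.

\emph{Part 1.} Put $S=s(E)$. It is a countable union of compact sets on which $P$ is continuous and injective, and $P(S)=P(E)$. The sum theorem gives $\dim P(E)=\dim S$.

The set $S$ contains a closed disk of dimension $\dim S$, whose histories are pairwise inequivalent. Let $g$ be piecewise continuous and sufficient. By Baire's theorem $g$ is continuous on a smaller closed disk of the same dimension. It is injective there, so it embeds that disk, and $\dim g(E)\ge\dim S$.

It remains to show that $\dim s(E^i)=r_{\sigma_i}$ for each $i$, since then $\dim S=d$. Let $\Omega\subseteq\sigma_i$ be as in Lemma~\ref{lem:generic}. On $\Omega$ the rank of $s$ is locally constant and equals $\dim R_{\sigma_i}$, so its largest value is $r_{\sigma_i}$. By the rank theorem and the sum theorem, $\dim s(\Omega)=r_{\sigma_i}$. Let $q=\dim s(E^i)\ge r_{\sigma_i}$. We may assume $q\ge1$.

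Choose a dense sequence $(z_k)$ in the Euclidean space containing the profiles, and put $\pi_k(e)=\operatorname{dist}(z_k,P(e))$. Each $\pi_k$ is tame and constant on classes. It is continuous on $E^i$, because $C$, and hence $P$, is continuous there. Together the $\pi_k$ determine $P$. By (T4), $E^i$ contains a tame set of representatives of its classes. That set has dimension $q$, so it contains a closed $q$-disk, which $(\pi_k)_k$ embeds in $\R^{\mathbb N}$. By Lemma~\ref{lem:nob}, some $q$ of the $\pi_k$ form a map $\pi$ such that $\pi(E^i)$ has interior in $\R^q$. Since $\Omega$ is dense in $E^i$, the tame set $\pi(\Omega)$ is dense in $\pi(E^i)$, and so has dimension $q$ by (T3). But $\pi(\Omega)=\pi(s(\Omega))$. Hence $q\le\dim s(\Omega)=r_{\sigma_i}$.

For the claim about revealing $W$ that follows the theorem, note that the given open set meets the set $\Omega$ of its regime. It therefore contains a $d$-disk of responsive histories on which $s$ is injective. These histories are pairwise inequivalent under $\approx^W$, and the disk argument applies.

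\emph{Part 2.} Split $S$ into cells. Record the cell containing $s(e)$ and the free coordinates of $s(e)$ in that cell, of which there are at most $d$. At a representative $q$ for cut $j$, the stage set is the projection of $C_j(q)$, the stage utility is $\kappa_{j+1}(q,a)-\kappa_j(q)$, and the next state is the representative of $(q,a)$, or $F(q,a)$ at the last stage. All are tame by (T1).

\emph{Part 3.} Assume (b). In local $C^2$ coordinates on a regime, the level sets of $g$ are coordinate slices. The coordinate fields along these slices are $C^1$ and orthogonal to $R_\sigma$. By Lemma~\ref{lem:flow}, $P$ is locally constant on the intersection of a level set with a regime. That intersection is tame and has finitely many components, which gives (a).

Assume (a). On a dense open tame subset of any regime, $g$ is $C^2$ of locally constant rank and Lemma~\ref{lem:generic} applies. There $s$ is continuous and takes finitely many values on each connected local level set of $g$, so it is constant on that set. Hence $\ker Dg\subseteq\ker Ds=R_\sigma^\perp$, and refinement gives (b).

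Finally, sufficiency implies (a). If $C$ is lower hemicontinuous then $P$ is continuous, and a continuous map with finitely many values on a connected set is constant. So (a) implies sufficiency when the level sets are connected.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:smooth}]
\emph{The regimes.} Consider the tame model with the same $Z$ and with $U$ and $F$ constant. Its classes consist of histories with the same feasible completions. Let $s_0$ be its representative map and $R^0_\sigma$ its test space. Decompose $\{(q,l):q\in s_0(E),\ l\in C(q)\}$ into $C^k$ cells. In each cell, fix a rational relative position in every coordinate of $l$ that ranges between two functions. Over each base cell this gives a sequence of $C^k$ maps $l_i(q)$, possibly with repetitions, whose values form a dense subset of $C(q)$ at every $q$.

By Lemmas~\ref{lem:lip} and~\ref{lem:generic} and refinement with $C^{k+1}$ cells, $E$ has a finite partition into regimes $\sigma$ with three properties. The correspondence $C$ is continuous on $\sigma$. The map $s_0$ is $C^k$ on $\sigma$, with values in a single base cell. And $R^0_\sigma(e)^\perp=\ker Ds_0(e)$ at every $e\in\sigma$.

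\emph{Part 1.} On such a regime write $\lambda_i=l_i\circ s_0$, and define $\Psi:\sigma\to\R^{\mathbb N}$ by
\[
\Psi(e)=\Bigl(s_0(e),\ \bigl(F(e,\lambda_i(e)),\ U(e,\lambda_i(e))-U(e,\lambda_1(e))\bigr)_{i\ge1}\Bigr).
\]
Its coordinates are $C^k$. By density of the $\lambda_i(e)$, its level sets are the $\approx$-classes within $\sigma$. The faces are those of the constant model, and a direction in $\ker Ds_0(e)$ moves no $\lambda_i$. By density and continuity of the derivatives, the common kernel of the differentials of the coordinates of $\Psi$ is therefore $R_\sigma(e)^\perp$. So their gradients span $R_\sigma(e)$.

Let $\varphi:\sigma\to\R^{r+1}$ consist of any $r+1$ coordinates of $\Psi$. It has rank at most $r$ everywhere, and I claim that its image is null. This is clear if $\dim\sigma\le r$, so suppose otherwise. The set where the rank equals $r$ is open, and its image is a countable union of $r$-manifolds. If $r\geq1$, the rank is at most $r-1$ on the rest of $\sigma$. By Federer's theorem, the image of that part has zero Hausdorff measure in dimension
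\[
r-1+\frac{\dim\sigma-r+1}{k}\le r+1,
\]
where the inequality uses $2k\ge n-r+1$. This proves the claim.

By Lemma~\ref{lem:nob}, $\dim\Psi(K)\le r$ for every compact $K\subseteq\sigma$. The maps $P$ and $\Psi$ are continuous on $K$ and have the same level sets, so $P(K)$ and $\Psi(K)$ are homeomorphic. Thus $P$ is piecewise continuous, and $\dim P(E)\le r$ by the sum theorem.

At a history where $\dim R_\sigma(e)=r$, some $r$ coordinates of $\Psi$ have independent gradients and so are injective on a small $r$-disk. The disk argument in the proof of Theorem~\ref{thm:test} shows that every piecewise continuous sufficient statistic, $P$ included, has dimension at least $r$.

\emph{Part 2.} The construction is that of Kaufman (1979), with the scaling adjusted as in Bates (1992). Put $p=n-r+1>2k$, choose an integer $N>2^k$, and let $M=N^p$. Divide $B=[0,1]^p$ into $M^2$ cubes of side $N^{-2}$. Let $H_i$ be the homothety from $B$ onto the concentric subcube, of side $\mu=N^{-2}/2$, of the $i$th cube. Let $\chi_i$ be smooth, supported in the interior of the $i$th cube, and equal to one on $H_iB$. Let $c_i$ enumerate $\{0,1/M,\dots,(M-1)/M\}^2$, and set $\phi=\sum_i\chi_ic_i$. For a word $w=w_1\cdots w_t$ write $H_w=H_{w_1}\cdots H_{w_t}$, and define
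\[
f=\sum_{t\ge0}M^{-t}\sum_{|w|=t}\phi\circ H_w^{-1}.
\]
The terms of level $t$ have disjoint supports and $C^k$ norm $O((M\mu^k)^{-t})$. Since $M\mu^k=N^{p-2k}2^{-k}>1$, the map $f$ is $C^k$.

The term indexed by $w$ has nonzero derivative only on $H_w(\operatorname{int}B\setminus\bigcup_iH_iB)$, and these sets are pairwise disjoint. As $\phi$ has rank at most one, so does $f$. For an infinite word, $f$ takes the value $\sum_{t\ge0}M^{-t}c_{w_{t+1}}$ at the point common to the cubes $H_{w_1\cdots w_t}B$. So $f(B)\supseteq[0,1]^2$.

Take histories $e=(x,x')\in B\times[0,1]^{r-1}$, one unconstrained late control, $U=0$ and $F=(f(x),x')$. The test returns the largest rank of $F$, which is $r$. The minimal states form a copy of $f(B)\times[0,1]^{r-1}$, which has dimension $r+1$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:order}]
By part 1 of Theorem~\ref{thm:minimal}, the representative after $I\cup\{i\}$ is a tame function of the representative after $I$ and of control $i$. For $I=\varnothing$, use $X$ itself as the representative. The inequality follows from (T3). Hence splitting a stage into scalar stages never raises the largest stage dimension. For each partition, Theorem~\ref{thm:test} shows that the minimal decomposition has the least dimension at all cuts at once. An order of $I$ that ends with $i$ is an order of $I\setminus\{i\}$ followed by a stage of dimension $d(I\setminus\{i\})+\delta_i$. Induction on $|I|$ gives the recursion.
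\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cost}]
Let $h_j$ be the map of Lemma~\ref{lem:lip} at cut $j\le J$, let $h_{J+1}=F$, and let $N$ bound their numbers of coordinates. The nodes of layer $j$ are the nonempty preimages under $h_j$ of the half-open cubes of a grid of side $\delta$. Join a node $\nu$ of layer $j$ to a node $\nu'$ of layer $j+1$ if some $(e,a)\in\nu'$ has $e\in\nu$. Give the edge the supremum of $u_j(e,a)$ over these pairs as its weight.

Distinct edges correspond to distinct grid cubes that meet the set
\[
\{(h_j(e),h_{j+1}(e,a)):(e,a)\in E_{j+1}\}.
\]
This set is bounded. It is a tame image of a set of pairs consisting of a representative and a stage choice, so it has dimension at most $d_j+n_j$. The graph therefore has $O(\delta^{-\overline d})$ edges.

Give each last node the value of $W\circ F$ at one of its members, and let $\hat v_j$ be the node values from backward induction. The exact stage value is
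\[
v_j(e)=\max\{u+W(y):(l,y,u)\in P_j(e)\}.
\]
It is $(1+L)$-Lipschitz in the profile, so it varies by at most $\epsilon=(1+L)\sqrt N\delta$ on a node. In particular the error in the last layer is at most $\epsilon$.

Suppose the error in layer $j+1$ is at most $\epsilon'$ at every history, and let $e\in\nu$. The edge generated by an optimal choice at $e$ gives $\hat v_j(\nu)\ge v_j(e)-\epsilon'$. Every pair $(e',a)$ with $e'\in\nu$ satisfies $u_j(e',a)+v_{j+1}(e',a)\le v_j(e')\le v_j(e)+\epsilon$, which gives $\hat v_j(\nu)\le v_j(e)+\epsilon+\epsilon'$. The error in the first layer is thus at most $(J+1)\epsilon$. Take $\delta=\eta/((J+1)\sqrt N)$.

For the last claim, $h_j(E_j)$ has dimension at most $d_j$, so the grid count gives the upper bound. If $d_j\ge1$, the proof of Theorem~\ref{thm:test} supplies $d_j$ functions $\pi_k$ whose joint image has interior. Each is $1$-Lipschitz in the profile, so comparing volumes gives the lower bound. The case $d_j=0$ is immediate.
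\end{proof}

\section*{References}
\begin{list}{}{\leftmargin=1.5em \itemindent=-1.5em \itemsep=0pt}\small
\item Abelson, H. (1980). Lower bounds on information transfer in distributed computations. \emph{Journal of the ACM} 27, 384--392.
\item Aeyels, D. (1981). Generic observability of differentiable systems. \emph{SIAM Journal on Control and Optimization} 19, 595--603.
\item Bates, S. M. (1992). On the image size of singular maps. I. \emph{Proceedings of the American Mathematical Society} 114, 699--705.
\item Binyamini, G., and D. Novikov (2021). The Yomdin--Gromov algebraic lemma revisited. \emph{Arnold Mathematical Journal} 7. arXiv:2009.02082.
\item Blume, L., and W. Zame (1994). The algebraic geometry of perfect and sequential equilibrium. \emph{Econometrica} 62, 783--794.
\item van den Dries, L. (1998). \emph{Tame Topology and O-minimal Structures}. Cambridge University Press.
\item van den Dries, L., A. Macintyre and D. Marker (1994). The elementary theory of restricted analytic fields with exponentiation. \emph{Annals of Mathematics} 140, 183--205.
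\item van den Dries, L., and C. Miller (1996). Geometric categories and o-minimal structures. \emph{Duke Mathematical Journal} 84, 497--540.
\item Federer, H. (1969). \emph{Geometric Measure Theory}. Springer.
\item Goldman, S. M., and H. Uzawa (1964). A note on separability in demand analysis. \emph{Econometrica} 32, 387--398.
\item Goldstein, P., P. Haj{\l}asz and P. Pankka (2020). Topologically nontrivial counterexamples to Sard's theorem. \emph{International Mathematics Research Notices}. arXiv:1804.07658.
\item Hieronymi, P., and E. Walsberg (2019). Fractals and the monadic second order theory of one successor. arXiv:1901.03273.
\item Hurewicz, W., and H. Wallman (1941). \emph{Dimension Theory}. Princeton University Press.
\item Karp, R. M., and M. Held (1967). Finite-state processes and dynamic programming. \emph{SIAM Journal on Applied Mathematics} 15, 693--718.
\item Kaufman, R. (1979). A singular map of a cube onto a square. \emph{Journal of Differential Geometry} 14, 593--594.
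\item Leontief, W. (1947). Introduction to a theory of the internal structure of functional relationships. \emph{Econometrica} 15, 361--373.
\item Lion, J.-M., and P. Speissegger (2004). A geometric proof of the definability of Hausdorff limits. \emph{Selecta Mathematica} 10, 377--390.
\item Lujan, A. (2026). Theoretical foundations of sequential dynamic programming. arXiv:2610.27449.
\item Mohri, M. (2000). Minimization algorithms for sequential transducers. \emph{Theoretical Computer Science} 234, 177--201.
\item N\v{e}mcov\'a, J., and M. Petreczky (2013). Local Nash realizations. arXiv:1305.0441.
\item Nerode, A. (1958). Linear automaton transformations. \emph{Proceedings of the American Mathematical Society} 9, 541--544.
\item Richter, M. K., and K.-C. Wong (2000). Definable utility in o-minimal structures. \emph{Journal of Mathematical Economics} 34, 159--172.
\item Sontag, E. D. (1979). \emph{Polynomial Response Maps}. Springer.
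\item Sontag, E. D. (2002). For differential equations with $r$ parameters, $2r+1$ experiments are enough for identification. \emph{Journal of Nonlinear Science} 12, 553--583.
\item Sussmann, H. J. (1976). Existence and uniqueness of minimal realizations of nonlinear systems. \emph{Mathematical Systems Theory} 10, 263--284.
\item Takens, F. (1981). Detecting strange attractors in turbulence. In \emph{Dynamical Systems and Turbulence}, Lecture Notes in Mathematics 898, 366--381. Springer.
\end{list}

\end{document}
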